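\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\D{\nabla}
\def\vi{\varphi}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cK{{\cal K}}
\def\cN{{\cal N}}
\def\cW{{\cal W}}
\def\dist{\mathop{\rm dist}\nolimits}
\def\qed{\hfill{\em q.e.d.}\par\medskip}
\def\proof{\noindent\underline{\sf Proof}\hspace{2mm}}
\newcommand{\proofof}[1]{\noindent\underline{\sf Proof of #1}\hspace{2mm}}

\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{teo}[df]{Theorem}
\newtheorem{rem}[df]{Remark}
\newtheorem{cor}[df]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Positive solutions near every energy level for an elliptic problem with strong lack of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a domain made of infinitely many strips joined by a cylinder, Molle found positive solutions of $-\Delta u+u=u^{p-1}$ whose energies tend to the lowest level $m$. For a generic ordering of the strips, we prove that $m$ can be replaced by any $c\ge m$ when $p$ lies in an explicit range, and by any $c$ close to $m$ or large enough when $p$ is any subcritical exponent. Density of the energies at all levels fails for $p$ near the critical exponent, and it fails for suitable orderings. For an arbitrary ordering, we find all the solutions with energy near $m$ and show that the gaps between high energies are superexponentially small.
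\end{abstract}

{\small\noindent{\bf A.M.S. subject classification:} 35J20; 35J61; 35B33.}

\section{Introduction and statement of the results}

We study the energies of the solutions of
\[
(P)\qquad -\Delta u+u=u^{p-1}\ \mbox{ in }\Omega,\qquad u>0\ \mbox{ in }\Omega,\qquad u\in H^1_0(\Omega),
\]
where $\Omega\subset\R^N$ is unbounded, $N\ge3$ and $2<p<2^*=2N/(N-2)$. Up to a factor, solutions are positive critical points of
\[
\cE(u)=\frac{\|u\|^2}{|u|_p^2},\qquad \|u\|^2=\int(|\D u|^2+u^2)\,dx,\qquad |u|_p^p=\int|u|^p\,dx,
\]
and we call $\cE(u)$ the {\em level} of $u$. The minimum $m$ of $\cE$ on $H^1(\R^N)\setminus\{0\}$ is attained by a positive radial function $\omega$ with $|\omega|_p=1$, and
\begin{equation}\label{as}
\omega(x)\,|x|^{\frac{N-1}{2}}e^{|x|}\to d>0\qquad\mbox{as }|x|\to\infty .
\end{equation}

In exterior domains the Palais-Smale condition holds in a range of levels above $m$, and this leads to existence results \cite{BC,BL}. When the boundary is unbounded, much depends on its shape. Half-spaces carry no solution \cite{EL}, while strips and cylinders do \cite{E}; see \cite{CMP} for domains that are periodic in some directions, and \cite{BGW} for bounded solutions in epigraphs.

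Molina and Molle \cite{MM} gave a domain in which the Palais-Smale condition fails at every level $c\ge m$. Write $x=(x',z)\in\R^{N-1}\times\R$, let $(q_i)_{i\ge1}$ be an enumeration of the positive rationals, and set
\[
\cC=\{|x'|<1\},\qquad \Sigma_1=\{|z|<q_1/2\},\qquad
\Sigma_i=\Big\{0<z-i-\sum_{j<i}q_j<q_i\Big\}\quad(i\ge2),
\]
\[
\Omega=\cC\cup\bigcup_{i\ge1}\Sigma_i .
\]
From now on $\Omega$ is this domain. Let $\cK$ be the set of the levels of the solutions of $(P)$, and let
\[
\cK_\infty=\{c\ :\ \mbox{there are solutions $u_n$ of $(P)$ with } u_n\rightharpoonup0,\ \cE(u_n)\to c\}.
\]
By a diagonal argument $\cK_\infty$ is closed, and $\cK_\infty\subset\overline\cK\subset[m,+\infty)$. The main theorem of Molle \cite{M} gives solutions whose levels tend to $m$. In our notation it says that $m\in\cK_\infty$. We know of no later result on $(P)$ in this domain.

In \cite{M} the functional is compared with a function of one variable whose critical values are dense in its range. This suggests asking whether $\cK_\infty=[m,+\infty)$, that is, whether at every level there is a non-compact Palais-Smale sequence made of exact solutions. The answer depends on $p$. It also depends on the enumeration, because neighbouring strips stay at distance one. Consider the condition
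\[
(H)\quad\begin{array}{l}
\mbox{for every $q>0$ there are $i_n\to\infty$ such that $q_{i_n}\to q$}\\
\mbox{and $q_{i_n+j}\to0$ for each fixed integer $j\ne0$.}
\end{array}
\]
It holds for a generic enumeration in the sense of Baire (Remark \ref{R1}). Put
\[
\kappa=1-\frac2p,\qquad m_\cC=\min_{H^1_0(\cC)\setminus\{0\}}\cE>m .
\]

\begin{teo}\label{T1}
Assume $(H)$. For every $p\in(2,2^*)$,
\begin{equation}\label{bands}
\cK_\infty\supset\bigcup_{k=1}^\infty\,[\,k^\kappa m,\ k^\kappa m_\cC\,].
\end{equation}
In particular $\cK_\infty$ contains $[m,m_\cC]$ and a half-line. Moreover
\[
\cK_\infty=[m,+\infty)
\]
whenever $m_\cC\ge2^\kappa m$. This is the case if $N\ge4$ and $p\le2+4/N$, and if $N=3$ and $p\le3.3$.
\end{teo}

The next result needs no assumption on $p$ or on the enumeration, and it contains the theorem of \cite{M}. We say that $u$ is {\em concentrated} in a set $\Sigma$ if $\int_\Sigma|u|^p>\frac12|u|_p^p$.

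\begin{teo}\label{T2}
There are $L,\e>0$, depending only on $N$ and $p$, such that for every enumeration:
\begin{itemize}
\item[$a)$] for each $i$ with $q_i\ge L$ there is a solution $v_i$ concentrated in $\Sigma_i$, and
\[
\cE(v_i)=m+(4d^2+o(1))\Big(\frac{2\pi}{q_i}\Big)^{\frac{N-1}{2}}e^{-q_i}\qquad\mbox{as }q_i\to\infty;
\]
\item[$b)$] every solution of level less than $m+\e$ is one of the $v_i$;
\item[$c)$] $k^\kappa m\in\cK_\infty$ for every integer $k\ge1$, $\dist(c,\cK_\infty)=o(c-m)$ as $c\to m^+$, and for every $A>0$
\[
\dist(c,\cK_\infty)=O\big(\exp(-A\,c^{\,p/(p-2)})\big)\qquad\mbox{as }c\to+\infty .
\]
\end{itemize}
\end{teo}

Finally, the equality $\cK_\infty=[m,+\infty)$ does need both a restriction on the enumeration and a restriction on $p$. Let $S$ be the best constant in the inequality $S|u|_{2^*}^2\le|\D u|_2^2$.

\begin{teo}\label{T3}
$a)$ For every $p\in(2,2^*)$ there is an enumeration for which $\overline\cK\cap[m,m+\e)$ is countable.

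$b)$ There is $\eta>0$, depending only on $N$, with the following property. Given $\delta\in(0,\eta)$, if $p$ is close enough to $2^*$ then $m<S+\delta$ and, for every enumeration,
\[
\cK\cap[S+\delta,S+\eta]=\emptyset .
\]
\end{teo}

We do not determine the exact set of exponents for which $(H)$ implies $\cK_\infty=[m,+\infty)$. We also do not know whether $\cK_\infty$ contains a half-line for every enumeration.

The idea of looking for local minima in the wide strips comes from \cite{M}. We also use local minima in the limits of translates of $\Omega$, and we glue them together. Variational gluing goes back to S\'er\'e and to Coti Zelati and Rabinowitz \cite{CR}. The use of one Nehari-type constraint for each bump is related to \cite{CPS}, and gluing without nondegeneracy in tubular domains was done in \cite{BT}. Exponentially small boundary effects were studied, by projecting the ground state, in \cite{NW}. Uniqueness of least energy solutions in wide strips with Neumann condition is proved in \cite{BW}. Our uniqueness proof follows the known scheme of subtracting two Pohozaev-type identities (see e.g.\ \cite{DLY}). We also use moving planes in integral form \cite{T} and shrinking spheres \cite{RZ}.

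Section 2 introduces the limit domains, and Section 3 contains the gluing result. Sections 4 and 5 describe the solutions with level near $m$ and with exponent near $2^*$, respectively. The three theorems are proved in Section 6.

\section{Notation, limit domains and preliminary results}

We use the following notation.
{\small
\begin{itemize}
\item Functions in $H^1_0$ of a domain are extended by zero. Scalar products $\langle\cdot,\cdot\rangle$ and distances between functions are those of $H^1(\R^N)$.
\item $T_tu(x',z)=u(x',z-t)$. A function is {\em axially symmetric} if it depends only on $|x'|$ and $z$.
\item $w=m^{1/(p-2)}\omega$ and $\mu=\|w\|^2=m^{1/\kappa}$, so that $-\Delta w+w=w^{p-1}$.
\item A {\em solution in $D$} is a solution of $(P)$ with $D$ in place of $\Omega$. It satisfies $\|u\|^2=|u|_p^p$ and $\cE(u)=\|u\|^{2\kappa}$.
\end{itemize}}

The following facts are known.

\smallskip
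(F1) If $|u_n|_p=1$ and $\cE(u_n)\to m$, then $u_n=\pm\omega(\cdot-y_n)+o(1)$ in $H^1(\R^N)$ for some $y_n\in\R^N$ \cite{L84,K}. The infimum $m_\cC$ is attained \cite{E,L84}.

\smallskip
(F2) The radial derivatives satisfy $w^{(k)}(r)/w(r)\to(-1)^k$ as $r\to\infty$, for $k\le3$ (see \cite{BL} for $k=1$, then use the equation). The solutions of $-\Delta\xi+\xi=(p-1)w^{p-2}\xi$ in $H^1(\R^N)$ are the linear combinations of the first derivatives of $w$ \cite{K}, \cite[Lemma 3.1]{BW}.

\smallskip
(F3) A bounded sequence of axially symmetric functions in $H^1(\R^N)$ is relatively compact in $L^p(\{|z|<T\})$ for every $T$. If it does not tend to $0$ in $L^p(\R^N)$, then suitable translates $T_{t_n}u_n$ have a nonzero weak limit point \cite{L82,L84}.

\smallskip
Let $\cW$ be the family of the closed subsets of $\R$ that are unions of closed intervals of length one. For $W\in\cW$ put
\[
D_W=\cC\cup\{z\notin W\},\qquad X_W=\{u\in H^1_0(D_W):u\mbox{ is axially symmetric}\}.
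\]
Then $\Omega=D_{W_\Omega}$ for some $W_\Omega\in\cW$, and $\cC=D_\R$. A {\em strip of $D_W$} is a set $\{a<z<b\}$, where $(a,b)$ is a bounded component of $\R\setminus W$. The domain $D_W$ is connected and locally Lipschitz, so $H^1_0(D_W)$ consists of the $H^1$ functions that vanish a.e.\ outside $D_W$.

We write $W_n\to W$ if the characteristic functions converge in $L^1_{\rm loc}(\R)$. The number of components of $W_n$ meeting a given bounded interval is bounded. Hence every sequence in $\cW$ has a subsequence converging in $\cW$. If $W_n\to W$, then:
\begin{itemize}
\item weak limits of functions $u_n\in X_{W_n}$ belong to $X_W$;
\item each compact subset of $D_W$ is contained in $D_{W_n}$ for large $n$.
\end{itemize}
For the second property, note that a limit of unit intervals contained in $W_n$ is contained in $W$.

By symmetric criticality and the strong maximum principle, a nonnegative nonzero critical point of $\cE$ on $X_W$ is a multiple of a solution in $D_W$. The extension by zero of a solution satisfies $-\Delta u+u\le u^{p-1}$ weakly in $\R^N$, as one sees by testing with $\vi\min\{u/\delta,1\}$, $\vi\ge0$, and letting $\delta\to0$.

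\begin{lemma}\label{Lmin}
Let $u_n\in X_{W_n}$, $|u_n|_p=1$ and $\cE(u_n)\to m$. Then there are $t_n\in\R$ such that $u_n=\pm T_{t_n}\omega+o(1)$ and $\dist(t_n,W_n)\to\infty$.
\end{lemma}

\proof Let $y_n=(y_n',t_n)$ be given by (F1). Since $u_n$ is even in $x'$, we have $y_n'\to0$. Since $\omega>0$ and $u_n=0$ on $\{|x'|>1,\ z\in W_n\}$, no subsequence of $\dist(t_n,W_n)$ is bounded. \qed

\begin{lemma}\label{Lsym}
If $W\ne\emptyset$, every solution in $D_W$ is axially symmetric.
\end{lemma}

\proof Let $u$ be a solution in $D=D_W$. For $\lambda>0$ let $u^\lambda$ and $D^\lambda$ be the reflections of $u$ and $D$ across $\{x_1=\lambda\}$. Put $\zeta_\lambda=(u-u^\lambda)^+$ in $\{x_1>\lambda\}$ and $\zeta_\lambda=0$ elsewhere. Since $D\cap\{x_1>\lambda\}\subset D^\lambda$, we can test both equations with $\zeta_\lambda$. We get
\[
\|\zeta_\lambda\|^2\le(p-1)\int u^{p-2}\zeta_\lambda^2\le\frac{p-1}{m}\,|u|_{L^p(\{\zeta_\lambda>0\})}^{p-2}\|\zeta_\lambda\|^2 .
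\]
So $\zeta_\lambda=0$ as soon as $\int_{\{\zeta_\lambda>0\}}u^p$ is small. This happens for large $\lambda$.

The set of the $\lambda>0$ with $\zeta_\lambda=0$ is closed in $(0,\infty)$. For such a $\lambda$, the function $u^\lambda-u$ is a nonnegative supersolution for $-\Delta+1$ in the connected set $D^\lambda\cap\{x_1>\lambda\}$. It is not identically zero, because a part of this set of positive measure lies outside $D$. Hence it is positive. By dominated convergence $\int_{\{\zeta_{\lambda'}>0\}}u^p\to0$ as $\lambda'\to\lambda$, so the set is also open.

Thus $\zeta_\lambda=0$ for all $\lambda>0$. The same holds for every direction orthogonal to the axis, and letting $\lambda\to0$ gives the claim. \qed

\section{Gluing of local minima}

\begin{df}
{\em A {\em minimum set of size $\nu$} in $D_W$ is a nonempty compact set $K\subset X_W$ of solutions, all with $\|v\|^2=\nu$, such that $\cE(u)\ge\nu^\kappa$ for every $u\in X_W$ close enough to $K$, with equality only if $u$ is a positive multiple of an element of $K$.}
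\end{df}

\begin{prop}\label{G}
Let $W_n\in\cW$ and $t_n^1,\dots,t_n^k\in\R$ satisfy $W_n-t_n^j\to W^j$ and $|t_n^j-t_n^l|\to\infty$ for $j\ne l$. Let $K^j$ be a minimum set of size $\nu_j$ in $D_{W^j}$, and put
\[
K_n=\Big\{\sum_jT_{t_n^j}v^j\ :\ v^j\in K^j\Big\}.
\]
Then for large $n$ there are solutions $u_n$ in $D_{W_n}$ with $\dist(u_n,K_n)\to0$. In particular $\|u_n\|^2\to\sum_j\nu_j$.
\end{prop}

\proof Choose smooth functions $\chi_j=\chi_{j,n}(z)\ge0$ such that $\sum_j\chi_j^2=1$, $\sup|\chi_j'|\to0$, and $\chi_j=1$ for $|z-t_n^j|\le\ell_n$, where $\ell_n\to\infty$. Set
\[
I(u)=\frac12\|u\|^2-\frac1p\int u_+^p,
\]
\[
G_j(u)=I'(u)[\chi_j^2u]=\|\chi_ju\|^2-\int|\D\chi_j|^2u^2-\int\chi_j^2u_+^p .
\]
Fix $\rho>0$ so small that the property defining $K^j$ holds, and $u_+\ne0$, within distance $\rho$ of each $K^j$. We also require $m^{-p/2}((k+1)\rho)^{p-2}\le\frac12$. Let
\[
\cN_n=\{u\in X_{W_n}\ :\ \dist(u,K_n)\le\rho,\ G_1(u)=\dots=G_k(u)=0\}.
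\]
On $\cN_n$ we have $I(u)=\frac\kappa2\|u\|^2$.

\smallskip
{\em Step 1. If $u_n\in\cN_n$, then $\liminf\|u_n\|^2\ge\sum\nu_j$. If $\|u_n\|^2\to\sum\nu_j$, then $\dist(u_n,K_n)\to0$.}

We pass freely to subsequences. We have $T_{-t_n^j}u_n\to v^j$ weakly and a.e., with $v^j\in X_{W^j}$ and $\dist(v^j,K^j)\le\rho$. The remainder $r_n=u_n-\sum_jT_{t_n^j}v^j$ satisfies $\limsup\|r_n\|\le(k+1)\rho$. Put
\[
a_j=\lim\|\chi_jr_n\|^2,\qquad b_j=\lim\int\chi_j^2(r_n)_+^p,\qquad s_j=|v^j_+|_p^p>0 .
\]
H\"older's inequality gives $b_j\le\limsup|r_n|_p^{p-2}|\chi_jr_n|_p^2\le a_j/2$. By the Brezis-Lieb lemma \cite{BLi}, the constraint $G_j(u_n)=0$ becomes in the limit
\[
A_j:=\|v^j\|^2+a_j=s_j+b_j .
\]
Suppose $A_j\le\nu_j$. Then $s_j\le\nu_j$, and so
\[
\|v^j\|^2\ge\nu_j^\kappa|v^j|_p^2\ge\nu_j^\kappa s_j^{2/p}\ge s_j .
\]
Hence $a_j\le b_j$. This forces $a_j=b_j=0$, and all the inequalities above are equalities. Therefore $A_j\ge\nu_j$ in every case, and equality implies $a_j=0$ and $v^j\in K^j$. Since $\|u_n\|^2\to\sum A_j$ and $\|r_n\|^2\to\sum a_j$, Step 1 follows.

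\smallskip
{\em Step 2. For large $n$ the set $\cN_n$ is not empty, and $\inf_{\cN_n}I\to\frac\kappa2\sum\nu_j$.}

Fix $v^j\in K^j$. Approximating $v^j$ by compactly supported functions, we find $\vi_n^j\in X_{W_n}$, nonnegative and supported in $\{|z-t_n^j|<\ell_n\}$, with $T_{-t_n^j}\vi_n^j\to v^j$. Multiplying by factors that tend to $1$, we get $\|\vi_n^j\|^2=|\vi_n^j|_p^p$. Then $\sum_j\vi_n^j\in\cN_n$ for large $n$, and Step 1 gives the limit.

\smallskip
{\em Step 3.} By Steps 1 and 2 there are $\rho_n\to0$ such that every $u\in\cN_n$ with $I(u)\le\inf_{\cN_n}I+1/n$ satisfies $\dist(u,K_n)\le\rho_n$. Uniformly for such $u$,
\begin{equation}\label{mat}
G_j'(u)[\chi_l^2u]=(2-p)\nu_j\delta_{jl}+o(1)\qquad\mbox{as }n\to\infty .
\end{equation}
So, for fixed large $n$, the set $\cN_n$ is a $C^1$ manifold near these points. Ekeland's principle gives a minimizing sequence $(y_h)_h$ in $\cN_n$ and numbers $\lambda_{j,h}$ such that
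\[
I'(y_h)-\sum_j\lambda_{j,h}G_j'(y_h)\to0\qquad\mbox{in the dual of }X_{W_n}.
\]
Testing with $\chi_l^2y_h$ and using (\ref{mat}), we get $\lambda_{j,h}\to0$. Thus $I'(y_h)\to0$, and a weak limit point $u_n$ of $(y_h)_h$ is a critical point of $I$ on $X_{W_n}$. Since $K_n$ is compact, $\dist(u_n,K_n)\le\rho_n$. In particular $u_n\ne0$, so $u_n$ is a solution in $D_{W_n}$. \qed

Let $\Lambda$ be the set of the sizes of the minimum sets in all the domains $D_W$ such that $W=\lim(W_\Omega-t_n)$ for some $t_n\to+\infty$.

\begin{cor}\label{CG}
If $\nu_1,\dots,\nu_k\in\Lambda$, not necessarily distinct, then $(\nu_1+\dots+\nu_k)^\kappa\in\cK_\infty$.
\end{cor}

\proof Replace the $k$ sequences $(t_n^j)_n$ by subsequences with $t_n^{j+1}-t_n^j\to+\infty$, and apply Proposition \ref{G} with $W_n=W_\Omega$. The solutions obtained tend weakly to $0$. \qed

\section{Behaviour of the solutions with level near $m$}

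In the next two lemmas, $\{-a_n<z<b_n\}$ is a strip of $D_n=D_{W_n}$, and $a_n,b_n\to+\infty$. We put $O_n=\{z<-a_n\}\cup\{z>b_n\}$. We denote by $R_n$ the orthogonal projection of $H^1(\R^N)$ onto $H^1_0(D_n)^\perp$, and we set
\[
\tau(s)=\int_{\R^{N-1}}w(x',s)^2dx',\qquad \tau_n=\tau(a_n)+\tau(b_n),
\]
\[
e_n^-(x)=w(x',a_n)\,e^{-|z+a_n|},\qquad e_n^+(x)=w(x',b_n)\,e^{-|z-b_n|}.
\]

\begin{lemma}\label{Lproj}
We have
\begin{equation}\label{tau}
\tau(s)=(1+o(1))\,\frac\mu m\,d^2\Big(\frac\pi s\Big)^{\frac{N-1}2}e^{-2s}\qquad\mbox{as }s\to+\infty,
\end{equation}
\begin{equation}\label{ext}
\|R_nf\|\le C\|f\|_{H^1(O_n)}\quad\forall f\in H^1(\R^N),\qquad\int_{O_n}w^2\le C\tau_n,
\end{equation}
\begin{equation}\label{exp}
R_n\partial_z^kw=e_n^-+(-1)^ke_n^++o(\sqrt{\tau_n})\quad\mbox{in }H^1(\R^N),\qquad k=0,1,2 .
\end{equation}
Moreover $\|e_n^-\|^2=2\tau(a_n)+o(\tau_n)$, $\|e_n^+\|^2=2\tau(b_n)+o(\tau_n)$ and $\langle e_n^-,e_n^+\rangle=o(\tau_n)$.
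\end{lemma}

\proof Let $x=(\sqrt b\,y,b+s)$ with $s\ge0$ and $b\to+\infty$. Then $x/|x|\to(0,1)$. By (\ref{as}), the ratio $w(x)/w(0,b)$ tends to $e^{-s-|y|^2/2}$ and is bounded by $Ce^{-(s+|y|)/2}$. Dominated convergence and (F2) give (\ref{tau}), the bound $\int_{\{z>b\}}w^2\le C\tau(b)$, and
\begin{equation}\label{gauss}
\begin{array}{c}
\|\partial_z^kw-(-1)^ke_n^+\|^2_{H^1(\{z>b_n\})}=o(\tau(b_n)),\\[2mm]
\displaystyle\int|\D_{x'}w(x',b_n)|^2dx'+\int_{|x'|<1}w(x',b_n)^2dx'=o(\tau(b_n)).
\end{array}
\end{equation}
The same estimates hold on $\{z<-a_n\}$, with $e_n^-$ and without the factor $(-1)^k$. The statements on $\|e_n^\pm\|$ and $\langle e_n^-,e_n^+\rangle$ follow by integrating in $z$.

By reflection and cut-off, the restriction of $f$ to $O_n$ has an extension $\tilde f$ with $\|\tilde f\|\le C\|f\|_{H^1(O_n)}$. Since $f-\tilde f\in H^1_0(D_n)$, we have $R_nf=R_n\tilde f$, and (\ref{ext}) follows. The norms of $e_n^-$ in $H^1(\{z>b_n\})$ and of $e_n^+$ in $H^1(\{z<-a_n\})$ are $o(\sqrt{\tau_n})$. Hence (\ref{ext}) and (\ref{gauss}) give
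\[
R_n\partial_z^kw=R_n(e_n^-+(-1)^ke_n^+)+o(\sqrt{\tau_n}).
\]
Finally, let $\vi\in H^1_0(D_n)$. Its trace on $\{z=b_n\}$ vanishes for $|x'|>1$, so by (\ref{gauss})
\[
\langle e_n^+,\vi\rangle=\int\D_{x'}e_n^+\cdot\D_{x'}\vi+2\int_{|x'|<1}w(x',b_n)\vi(x',b_n)\,dx'=o(\sqrt{\tau_n})\|\vi\| .
\]
Thus $R_ne_n^+=e_n^++o(\sqrt{\tau_n})$. The same holds for $e_n^-$, and (\ref{exp}) is proved. \qed

\begin{lemma}\label{Luniq}
Let $u_n$ be solutions in $D_n$ with $u_n\to w$ in $H^1(\R^N)$. Then $a_n-b_n\to0$ and
\begin{equation}\label{low}
\cE(u_n)\ge m+(2+o(1))\frac m\mu\,\tau_n .
\end{equation}
If $\tilde u_n$ are also solutions in $D_n$ and $\tilde u_n\to w$, then $\tilde u_n=u_n$ for large $n$.
\end{lemma}

\proof Fix $\sigma<1$ with $\sigma(p-1)>1$. The $u_n$ are subsolutions in $\R^N$ and $p$ is subcritical. By local estimates they are uniformly bounded, and they tend to $0$ at infinity uniformly in $n$. Comparison with $e^{-\sigma|x|}$ gives $u_n\le Ce^{-\sigma|x|}$. Also $u_n\to w$ locally uniformly.

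Let ${\cal G}=(-\Delta+1)^{-1}$ on $\R^N$. We claim that
\begin{equation}\label{conv}
\begin{array}{c}
|f_n|\le Ce^{-\sigma(p-1)|x|}\ \mbox{ and }\ f_n\to0\mbox{ locally uniformly}\\[1mm]
\Longrightarrow\quad\|{\cal G}f_n\|_{H^2(O_n)}=o(\sqrt{\tau_n}).
\end{array}
\end{equation}
Indeed $|f_n|\le o(1)e^{-s|x|}$ for some $s>1$. The kernel of $\cal G$ is comparable with $w$ at infinity, so ${\cal G}(e^{-s|\cdot|})\le Cw$. Hence $|f_n|+|{\cal G}f_n|\le o(1)w$. Interior estimates give $\|{\cal G}f_n\|_{H^2(B(x,1))}\le o(1)w(x)$ uniformly in $x$. Squaring, integrating over $x\in O_n$ and using (\ref{ext}), we obtain (\ref{conv}).

Put $U_n={\cal G}(u_n^{p-1})$, so that $R_nU_n=U_n-u_n$. We apply (\ref{conv}) to $u_n^{p-1}-w^{p-1}$. By Lemma \ref{Lproj},
\begin{equation}\label{RU}
R_nU_n=e_n^-+e_n^++o(\sqrt{\tau_n}),\qquad R_n\partial_zU_n=e_n^--e_n^++o(\sqrt{\tau_n}).
\end{equation}
Since $u_n^{p-1}\in H^1(\R^N)$, we have $U_n\in H^3(\R^N)$. Moreover $\langle U_n,\partial_zU_n\rangle=0$ and $\langle u_n,\partial_zU_n\rangle=\int u_n\,\partial_z(u_n^{p-1})=0$. Therefore
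\begin{equation}\label{bal}
\langle R_nU_n,R_n\partial_zU_n\rangle=0 .
\end{equation}
By (\ref{RU}) this gives $\tau(a_n)-\tau(b_n)=o(\tau_n)$. Hence $a_n-b_n\to0$, by (\ref{tau}).

Next, $\|U_n\|^2=\int u_n^{p-1}U_n\le m^{-1/2}|u_n|_p^{p-1}\|U_n\|$. Consequently
\[
m\big(\|u_n\|^2+\|R_nU_n\|^2\big)=m\|U_n\|^2\le|u_n|_p^{2p-2}=\|u_n\|^2\,\cE(u_n).
\]
Since $\|R_nU_n\|^2=(2+o(1))\tau_n$ and $\|u_n\|^2\to\mu$, we get (\ref{low}).

Suppose now that $\tilde u_n\ne u_n$ along a subsequence, and let $\xi_n=(u_n-\tilde u_n)/|u_n-\tilde u_n|_\infty$. Then $-\Delta\xi_n+\xi_n=V_n\xi_n$ in $D_n$, where $0\le V_n\le Ce^{-\sigma(p-2)|x|}$ and $V_n\to(p-1)w^{p-2}$ locally uniformly. By comparison $|\xi_n|\le Ce^{-\sigma|x|}$. So a subsequence of $\xi_n$ converges uniformly to a nonzero solution of the linearized equation. This solution is axially symmetric by Lemma \ref{Lsym}. By (F2) it equals $\gamma\,\partial_zw$ with $\gamma\ne0$.

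Let $\tilde U_n={\cal G}(\tilde u_n^{p-1})$ and $\Xi_n={\cal G}(V_n\xi_n)=(U_n-\tilde U_n)/|u_n-\tilde u_n|_\infty$. By (\ref{conv}), $\|\Xi_n-\gamma\partial_zw\|_{H^2(O_n)}=o(\sqrt{\tau_n})$. Subtracting the identities (\ref{bal}) for $U_n$ and $\tilde U_n$, and using Lemma \ref{Lproj}, we find
\begin{align*}
0&=\langle R_n\Xi_n,R_n\partial_zU_n\rangle+\langle R_n\tilde U_n,R_n\partial_z\Xi_n\rangle\\
&=\gamma\big(\|e_n^--e_n^+\|^2+\|e_n^-+e_n^+\|^2\big)+o(\tau_n)=(4\gamma+o(1))\tau_n .
\end{align*}
This is a contradiction. \qed

For a strip $\Sigma$ of $D_W$, define
\[
\theta(W,\Sigma)=\inf\{\cE(u)\ :\ u\in X_W\mbox{ is concentrated in }\Sigma\}.
\]

\begin{prop}\label{Pwide}
There are $\e_0>0$ and $L>2$, depending only on $N$ and $p$, such that the following holds for every $W\in\cW$ and every strip $\Sigma$ of $D_W$ of width $q\ge L$.
\begin{itemize}
\item[$a)$] Exactly one solution $v$ in $D_W$ is concentrated in $\Sigma$ and has level less than $m+\e_0$. The infimum $\theta(W,\Sigma)$ is attained precisely at the nonzero multiples of $v$. In particular $\{v\}$ is a minimum set.
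\item[$b)$] $\theta(W,\Sigma)=m+(4d^2+o(1))(2\pi/q)^{(N-1)/2}e^{-q}$ as $q\to\infty$, uniformly in $W$ and $\Sigma$.
\item[$c)$] If $W_n\to W$, and the end points of strips $\Sigma^n$ of $D_{W_n}$ of width at least $L$ tend to those of $\Sigma$, then $\theta(W_n,\Sigma^n)\to\theta(W,\Sigma)$.
\end{itemize}
\end{prop}

\proof We can choose $\e_0\in(0,(2^\kappa-1)m)$ so that, for all $W$ and $\Sigma$:
\begin{itemize}
\item[(i)] if $u\in X_W$ is concentrated in $\Sigma$ and $\cE(u)<m+\e_0$, then $\int_\Sigma|u|^p\ge\frac34|u|_p^p$;
\item[(ii)] at most one solution of level less than $m+\e_0$ is concentrated in $\Sigma$.
\end{itemize}
Property (i) follows from Lemma \ref{Lmin}. If (ii) failed for every $\e_0$, there would be pairs of distinct solutions, concentrated in the same strips, with levels tending to $m$. By Lemmas \ref{Lmin} and \ref{Lsym}, both sequences converge to $w$ after translations. By the first assertion of Lemma \ref{Luniq}, both translations can be chosen to take the middle plane of the strip to $\{z=0\}$. This contradicts the last assertion of that lemma.

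Consider now strips of widths $q\to\infty$, translated so that $a_n=b_n=q/2$. The function $\vi=w-R_nw\in X_{W_n}$ is concentrated in the strip. Put $h=\|R_nw\|^2=(4+o(1))\tau(q/2)$. Then
\[
\|\vi\|^2=\mu-h=\int w^{p-1}\vi\le\mu^{1-1/p}|\vi|_p ,
\]
and therefore
\begin{equation}\label{up}
\theta\le\cE(\vi)\le\frac{m\mu}{\mu-h}=m+(4+o(1))\frac m\mu\,\tau(q/2).
\end{equation}
So we can fix $L>2$ such that $\theta<m+\e_0$ whenever $q\ge L$.

Let $q\ge L$, and let $u_n\rightharpoonup u$ be a minimizing sequence for $\theta$ with $|u_n|_p=1$. By (i) and (F3), $s:=|u|_p^p\ge\int_\Sigma|u|^p\ge\frac34$, so $u$ is concentrated in $\Sigma$. The Brezis-Lieb lemma gives
\[
\theta\ge\theta s^{2/p}+m(1-s)^{2/p}\ge\theta s+2^\kappa m(1-s).
\]
Since $\theta<2^\kappa m$, we get $s=1$, and $\theta$ is attained. Being concentrated in $\Sigma$ is an open condition. Hence for every minimizer $u$, both $u$ and $|u|$ are critical points, and $u$ is a multiple of a solution. Together with (ii), this proves $a)$.

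Part $b)$ follows from (\ref{up}), Lemmas \ref{Lmin} and \ref{Luniq}, and (\ref{tau}).

For $c)$, Proposition \ref{G} with $k=1$ and $t_n^1=0$ gives solutions $u_n\to v$ in $D_{W_n}$. For large $n$ they are concentrated in $\Sigma^n$ and have level less than $m+\e_0$. By $a)$, $\theta(W_n,\Sigma^n)=\cE(u_n)\to\cE(v)$. \qed

\section{Behaviour of the solutions with exponent near $2^*$}

Define $\beta>0$ by $(2^*-1)\beta^{2^*-2}=S/2$.

\begin{lemma}\label{Lsph}
Let $u\in H^1(\R^N)$, $u\ge0$, satisfy $-\Delta u+u\le u^{2^*-1}$ in $\R^N$, with equality in the unit ball. If $|u|_{L^{2^*}(\{|x|>1/2\})}\le\beta$, then $u=0$ in the unit ball.
\end{lemma}

\proof By elliptic regularity $u$ is $C^2$ in the unit ball. If it does not vanish identically there, it is positive there. Assume this. For $0<\lambda\le\frac12$ and $|x|>\lambda$, let
\[
u^\lambda(x)=(\lambda/|x|)^{N-2}\,u(\lambda^2x/|x|^2),
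\]
so that
\[
-\Delta u^\lambda+(\lambda/|x|)^4u^\lambda=(u^\lambda)^{2^*-1}.
\]
Put $\zeta_\lambda=(u-u^\lambda)^+$ for $|x|>\lambda$ and $\zeta_\lambda=0$ elsewhere. We test the inequality for $u$ and the equation for $u^\lambda$ with $\zeta_\lambda$. Since $u\ge(\lambda/|x|)^4u^\lambda$ where $\zeta_\lambda>0$, we obtain
\[
S|\zeta_\lambda|_{2^*}^2\le|\D\zeta_\lambda|_2^2\le(2^*-1)\,|u|_{L^{2^*}(\{\zeta_\lambda>0\})}^{2^*-2}|\zeta_\lambda|_{2^*}^2 .
\]
So $\zeta_\lambda=0$ whenever $|u|_{L^{2^*}(\{\zeta_\lambda>0\})}\le\beta$. In particular $\zeta_{1/2}=0$.

The set of the $\lambda\in(0,\frac12]$ with $\zeta_\lambda=0$ is closed in $(0,\frac12]$. For such a $\lambda$,
\[
(-\Delta+1)(u^\lambda-u)\ge(1-\lambda^4/|x|^4)\,u^\lambda>0\qquad\mbox{in }\{|x|>\lambda\}.
\]
Hence $u<u^\lambda$ a.e.\ there, and $\int_{\{\zeta_{\lambda'}>0\}}u^{2^*}\to0$ as $\lambda'\to\lambda$. So the set is also open. Thus $u(x)\le u^\lambda(x)$ for all $\lambda<\min\{|x|,\frac12\}$. Letting $\lambda\to0$ gives $u\equiv0$, a contradiction. \qed

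\begin{prop}\label{Pgap}
There is $\eta>0$, depending only on $N$, with the following property. If $p_n\to2^*$ from below, $W_n\ne\emptyset$, and $u_n$ are solutions in $D_{W_n}$ with exponent $p_n$ whose levels tend to $c$, then $c\notin(S,S+\eta]$.
\end{prop}

\proof Let $B$ be the standard positive radial solution of $-\Delta B=B^{2^*-1}$ in $\R^N$. Then $|\D B|_2^2=|B|_{2^*}^{2^*}=S^{N/2}$ and $|B|_{2^*}>\beta$. Fix $R$ with $|B|_{L^{2^*}(\{|x|>R\})}\le\beta/2$.

We choose $\eta$ so that every axially symmetric $f\ge0$ with $\|f\|^2\le(S+2\eta)^{N/2}$ and $|f|_{2^*}^{2^*}\ge S^{N/2}$ satisfies, after a translation in $z$,
\begin{equation}\label{close}
|\delta^{\frac{N-2}2}f(\delta\,\cdot)-B|_{2^*}\le\frac\beta2\qquad\mbox{for some }0<\delta\le\frac1{2R}.
\end{equation}
To see that this is possible, take such functions $f_n$ with $\eta=\eta_n\to0$. They form a minimizing sequence for $S$, and $|f_n|_2\to0$. By the compactness of minimizing sequences up to translations and dilations \cite{L85}, and the classification of the extremals, $\delta_n^{(N-2)/2}f_n(y_n+\delta_n\cdot)\to B$ in $L^{2^*}$ for suitable $y_n$ and $\delta_n$. Symmetry gives $y_n'/\delta_n\to0$. Fatou's lemma and $|f_n|_2\to0$ give $\delta_n\to0$.

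Suppose that $c\in(S,S+\eta]$. Then $\|u_n\|^2=|u_n|_{p_n}^{p_n}\to c^{N/2}$. By Young's inequality,
\begin{equation}\label{young}
s^{p_n}\le\vartheta_ns^2+s^{2^*}\quad\forall s\ge0,\qquad\mbox{with }\vartheta_n\to0 .
\end{equation}
So $\liminf|u_n|_{2^*}^{2^*}\ge c^{N/2}$. By Lemma \ref{Lsym}, we may assume that (\ref{close}) holds for $f=u_n$ with $\delta=\delta_n$. In particular
\begin{equation}\label{out}
|u_n|_{L^{2^*}(\{|x|>R\delta_n\})}\le\beta .
\end{equation}
Up to a subsequence, $\hat u_n=\delta_n^{(N-2)/2}u_n(\delta_n\cdot)$ converges weakly in $L^{2^*}$ and in $H^1_{\rm loc}$ to some $\hat u$. We have $|\hat u-B|_{2^*}\le\beta/2$, so $\hat u\not\equiv0$ in $\{|x|<R\}$.

If $\delta_n$ had a positive limit point, a weak limit point of $u_n$ would contradict Lemma \ref{Lsph}, because the unit ball lies in $\cC$. Hence $\delta_n\to0$.

Let $\chi$ be a Lipschitz function with $0\le\chi\le1$ that vanishes for $|x|\le R\delta_n$. By (\ref{young}) and (\ref{out}), $\int\chi^2u_n^{p_n}\le\frac23\|\chi u_n\|^2$ for large $n$. Testing the equation with $\chi^2u_n$, we get $\|\chi u_n\|^2\le3\int|\D\chi|^2u_n^2$. For $T>1$, choose $\chi$ equal to $1$ for $|x|\ge TR\delta_n$, with $|\D\chi|\le1/(|x|\log T)$. Hardy's inequality yields
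\begin{equation}\label{tail}
\int_{|x|>TR\delta_n}\Big(|\D u_n|^2+u_n^2+\frac{u_n^2}{|x|^2}+u_n^{p_n}\Big)\le\frac C{(\log T)^2},
\end{equation}
with $C$ independent of $T$ and $n$.

Let $r_n=\sqrt{\delta_n}$. Take a smooth $\psi$ with $0\le\psi\le1$, equal to $1$ for $|x|\le r_n$, equal to $0$ for $|x|\ge2r_n$, and with $|\D\psi|\le C/r_n$. For large $n$ its support lies in $\cC$. Multiplying the equation by $\psi\,(x\cdot\D u_n+\frac{N-2}2u_n)$ and integrating by parts, we get
\[
\Big(\frac N{p_n}-\frac{N-2}2\Big)\int\psi u_n^{p_n}=\int\psi u_n^2+O\Big(\int_{|x|>r_n}|\D u_n|^2+\frac{u_n^2}{|x|^2}+u_n^2+u_n^{p_n}\Big).
\]
Here $\int\psi u_n^2\le Cr_n^2$ by H\"older's inequality. By (\ref{tail}), the last term is $O(|\log\delta_n|^{-2})$ and $\int\psi u_n^{p_n}\to c^{N/2}$. Therefore $2^*-p_n=O(|\log\delta_n|^{-2})$, and
\[
\gamma_n:=\delta_n^{(N-2)(2^*-p_n)/2}\to1 .
\]
We also see that $|u_n|_2\to0$.

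In $\delta_n^{-1}\cC$ we have $-\Delta\hat u_n+\delta_n^2\hat u_n=\gamma_n\hat u_n^{p_n-1}$. So $\hat u$ is a positive solution of $-\Delta\hat u=\hat u^{2^*-1}$ in $\R^N$. By \cite{CGS} it is a translate of a rescaling of $B$. Thus $\hat u$ is bounded and $|\D\hat u|_2^2=S^{N/2}$.

Put $g_n=\hat u_n-\hat u$. Then $|g_n|_{2^*}\le\beta$ and $\hat u_n^{p_n-1}\le\frac32|g_n|^{2^*-1}+C$. Testing the equation of $\hat u_n$ with $\vi^2g_n$, where $\vi\in C_0^\infty(\R^N)$, we find
\[
|\D(\vi g_n)|_2^2\le\tfrac32\int\vi^2|g_n|^{2^*}+o(1)\le\tfrac34|\D(\vi g_n)|_2^2+o(1).
\]
So $\hat u_n\to\hat u$ in $H^1_{\rm loc}$. Together with (\ref{tail}) and $|u_n|_2\to0$, this gives $\|u_n\|^2\to S^{N/2}$. Hence $c=S$, a contradiction. \qed

\section{Proof of the main results}

For $q>0$ let $W^q=\R\setminus(-q/2,q/2)$. The domain $D_{W^q}$ is the union of $\cC$ and a single strip. Let $M(q)$ be the infimum of $\cE$ on $X_{W^q}\setminus\{0\}$.

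\begin{lemma}\label{Lone}
The solutions in $D_{W^q}$ of level $M(q)$ form a minimum set. The function $M$ is continuous, and its range contains $(m,m_\cC)$.
\end{lemma}

\proof A minimizer for $m_\cC$ belongs to $X_{W^q}$, by Lemma \ref{Lsym}. It is not a minimizer for $M(q)$, since it vanishes on an open part of $D_{W^q}$. Hence $M(q)<m_\cC$.

Let $u_n\rightharpoonup u$ be a minimizing sequence with $|u_n|_p=1$, and put $s=|u|_p^p$. By (F3), $u_n-u\to0$ in $L^p(\{|z|<T\})$ for all $T$. Multiply $u_n-u$ by a function of $z$ with values in $[0,1]$ that vanishes for $|z|\le q/2$, equals $1$ for large $|z|$, and has arbitrarily small derivative. The product lies in $H^1_0(\cC)$. Using the Brezis-Lieb lemma, we deduce that $\liminf\|u_n-u\|^2\ge m_\cC(1-s)^{2/p}$. Hence
\[
M(q)\ge M(q)s^{2/p}+m_\cC(1-s)^{2/p}\ge M(q)s+m_\cC(1-s).
\]
So $s=1$ and $u_n\to u$ strongly. Minimizers are multiples of solutions, so the first assertion follows.

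Continuity of $M$ follows by dilating the variable $z$, and $M(q)\to m$ as $q\to\infty$ by (\ref{up}). Now let $q_n\to0$, and let $v_n$ be solutions of level $M(q_n)$. By (F3), suitable translates of $v_n$ have a nonzero weak limit point $v$. It vanishes a.e.\ outside $\cC$ and is a solution in $\cC$. Hence
\[
m_\cC\le\|v\|^{2\kappa}\le\limsup M(q_n)\le m_\cC .
\]
So $M$ takes values arbitrarily close to both $m$ and $m_\cC$. \qed

\proofof{Theorem \ref{T1}} Given $q>0$, take $i_n$ as in $(H)$, and let $t_n$ be the height of the middle plane of $\Sigma_{i_n}$. Then $t_n\to+\infty$ and $W_\Omega-t_n\to W^q$. By Lemma \ref{Lone}, $\Lambda\supset(m^{1/\kappa},m_\cC^{1/\kappa})$. Since $\cK_\infty$ is closed, Corollary \ref{CG} gives (\ref{bands}).

The $k$-th interval in (\ref{bands}) meets the next one if and only if $(m_\cC/m)^{1/\kappa}\ge1+1/k$. This holds for all large $k$, and it holds for all $k$ if $m_\cC\ge2^\kappa m$.

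It remains to check this last inequality in the stated range. Let $\lambda$ be the first Dirichlet eigenvalue of the unit ball of $\R^{N-1}$. For $s\in(0,1)$ and $u\in H^1_0(\cC)$, with $\alpha=1+(1-s)\lambda$,
\[
\|u\|^2\ge\int\big(s|\D_{x'}u|^2+|\partial_zu|^2+\alpha u^2\big)\ge m\,s^{\frac{(N-1)\kappa}2}\alpha^{1-\frac{N\kappa}2}|u|_p^2 .
\]
The second inequality follows from the definition of $m$, by writing $u(x)=v(\sqrt{\alpha/s}\,x',\sqrt\alpha\,z)$. Therefore
\begin{equation}\label{crit}
\Big(\frac{m_\cC}m\Big)^{1/\kappa}\ge s^{\frac{N-1}2}\big(1+(1-s)\lambda\big)^g,\qquad g=\frac p{p-2}-\frac N2 .
\end{equation}

Let $N\ge4$ and $p\le2+4/N$, so that $g\ge1$. The first eigenvalue of the unit ball of $\R^3$ is $\pi^2$. Applying this to each triple of the variables $x_1,\dots,x_{N-1}$ and averaging, we get $\lambda\ge(N-1)\pi^2/3>3(N-1)$. With $s=1-\frac1{N-1}$, the right-hand side of (\ref{crit}) is at least $4\,(2/3)^{3/2}>2$.

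Let $N=3$ and $p\le3.3$, so that $g\ge27/26$. Now $\lambda$ is the square of the first zero $2.404\ldots$ of the Bessel function $J_0$, so $\lambda>5.75$. With $s=3/5$, the right-hand side of (\ref{crit}) is at least $\frac35\,(3.3)^{27/26}>1.98\cdot\frac{27}{26}>2$. \qed

\proofof{Theorem \ref{T2}} Part $a)$ is Proposition \ref{Pwide} with $W=W_\Omega$.

By Lemmas \ref{Lmin} and \ref{Lsym}, there is $\e\in(0,\e_0)$ such that every solution of level less than $m+\e$ is concentrated in a strip $\Sigma_i$ with $q_i\ge L$. Then Proposition \ref{Pwide} $a)$ gives $b)$.

We prove $c)$. Given $q\ge L$, choose $i_n\to\infty$ with $q_{i_n}\to q$, and let $t_n$ be the height of the middle plane of $\Sigma_{i_n}$. A subsequence of $W_\Omega-t_n$ converges to some $W$, and $\{|z|<q/2\}$ is a strip of $D_W$. By Proposition \ref{Pwide}, $\Lambda$ contains a number $\nu(q)$ with
\[
\nu(q)-\mu=(C_0+o(1))\,q^{-\frac{N-1}2}e^{-q}\qquad\mbox{as }q\to\infty,
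\]
where $C_0>0$. Corollary \ref{CG} and the closedness of $\cK_\infty$ give $k^\kappa m\in\cK_\infty$ for every $k$.

Since $q$ is an arbitrary large real number, for every $\delta\in(0,\frac12)$ there is $s_0>0$ such that
\begin{equation}\label{greedy}
\forall s\in(0,s_0]\quad\exists\,\nu\in\Lambda\ :\quad(1-\delta)s\le\nu-\mu<s .
\end{equation}
This proves that $\dist(c,\cK_\infty)=o(c-m)$ as $c\to m^+$.

For large $c$, write $c^{1/\kappa}=k\mu+r_0$ with $k$ an integer and $0<r_0\le\mu$. For $j=1,\dots,k$, choose $\nu_j$ by (\ref{greedy}) with $s=\min\{r_{j-1},s_0\}$, and put $r_j=r_{j-1}-(\nu_j-\mu)>0$. As long as $r_{j-1}>s_0$, we have $r_j\le r_{j-1}-s_0/2$. Afterwards $r_j\le\delta r_{j-1}$. Hence
\[
0<c^{1/\kappa}-(\nu_1+\dots+\nu_k)=r_k\le C_\delta\,\delta^k .
\]
Since $k\ge c^{1/\kappa}/\mu-1$ and $\delta$ is arbitrary, Corollary \ref{CG} completes the proof. \qed

\proofof{Theorem \ref{T3}} $a)$ For $q\ge L$ and $s\in[0,1]$, put
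\[
W(q,s)=\R\setminus\big((-q,0)\cup(1,1+s)\big),\qquad F(q,s)=\theta\big(W(q,s),\{-q<z<0\}\big).
\]
By Proposition \ref{Pwide}, $F$ is continuous and tends to $m$ as $q\to\infty$, uniformly in $s$. Moreover $F(q,1)<F(q,0)$. Indeed, a minimizer for $F(q,0)$ is admissible for $F(q,1)$, but it vanishes on an open part of $D_{W(q,1)}$.

For each integer $j\ge0$, the lengths of the intervals $[F(q,1),F(q,0)]$ with $q\in[L+j,L+j+1]$ have a positive lower bound. So there is a finite subset $Z_j$ of their union that meets each of them. The set $Z=\{m\}\cup\bigcup_jZ_j$ is countable and compact. For every $q\ge L$ we choose $s(q)\in[0,1]$ with $F(q,s(q))\in Z$.

We build the enumeration in steps, starting from a fixed list of the positive rationals. At step $n$, let $r$ be the first element of the list not yet used. If $r<L$, we append $r$. If $r\ge L$, we take a large integer $h$ and append, in this order:
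\begin{itemize}
\item $h$ unused rationals smaller than $h^{-2}$;
\item the number $r$, which receives some index $i$;
\item an unused positive rational within $1/h$ of $s(r)$;
\item $h$ further unused rationals smaller than $h^{-2}$.
\end{itemize}
Translate $W_\Omega$ so that the top of $\Sigma_i$ is at height $0$. As $h\to\infty$, these translates converge to $W(r,s(r))$, whatever the remaining terms of the enumeration are. By Proposition \ref{Pwide} $c)$, we can fix $h$ so large that $|\cE(v_i)-F(r,s(r))|<1/n$ for every continuation.

In the resulting enumeration, each term $q_i\ge L$ is the number $r$ of some step. Hence all limit points of the sequence $(\cE(v_i))_i$ lie in $Z$. By Theorem \ref{T2} $b)$, the set $\overline\cK\cap[m,m+\e)$ is contained in the countable set $Z\cup\{\cE(v_i):q_i\ge L\}$.

\smallskip
$b)$ Take $\eta$ from Proposition \ref{Pgap}. Concentrating a test function, we find $\vi\in C_0^\infty(\R^N)$ with $\|\vi\|^2<(S+\delta)|\vi|_{2^*}^2$. So $m<S+\delta$ for $p$ near $2^*$. If the other assertion failed, there would be exponents $p_n\to2^*$, enumerations, and solutions whose levels converge to a point of $[S+\delta,S+\eta]$. This contradicts Proposition \ref{Pgap}. \qed

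\begin{rem}\label{R1}
{\em With the topology of pointwise convergence, the rationals being taken discrete, the enumerations form a completely metrizable space. Fix a rational $q>0$ and an integer $h\ge1$. The enumerations for which some $i>h$ satisfies $|q_i-q|<1/h$ and $q_{i+j}<1/h$ for $0<|j|\le h$ form an open set. This set is dense, since every finite initial segment can be continued in this way. So $(H)$ holds on a dense $G_\delta$ set.}
\end{rem}

\begin{rem}\label{R2}
{\em For Cantor's enumeration, in which the reduced fractions $a/b$ are ordered by $a+b$ and then by $a$, the set $\cK_\infty$ again contains a right neighbourhood of $m$ and a half-line, for every $p\in(2,2^*)$. Indeed, when $a+b$ is prime no fraction is skipped. So for each $q\ge L$ there are $i_n\to\infty$ with $q_{i_n+j}\to q$ for all $j$. The corresponding limit domain is periodic, with all strips of width $q$. By Proposition \ref{Pwide}, its level $\theta$ is continuous in $q$, is greater than $m$, and tends to $m$ as $q\to\infty$. Corollary \ref{CG} then gives (\ref{bands}) with $m_\cC$ replaced by some number greater than $m$.}
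\end{rem}

\end{document}
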